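\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs of Outer Bi-Lipschitz Extension Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the outer bi-Lipschitz extension theorem of Mahabadi, Makarychev, Makarychev, and Razenshteyn: a map with distortion $D$ from a subset of $\R^n$ to $\R^m$ extends to a map from $\R^n$ to $\R^{n+m}$ with distortion at most $3D$. We reweight their construction and replace its analysis with one chain of inequalities. The proof has no cases, and it gives the better bound $2D+1$. A variant gives distortion less than $2D$.
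We also give new, short proofs of their two extension theorems for maps with distortion $1+\eps$.
\begin{itemize}
\item We obtain the one-point extension, with distortion $1+O(\sqrt\eps)$, from a single application of the Kirszbraun theorem.
\item We obtain the extension from a subset of the line to the whole line, with distortion $1+O(1/\log^2(1/\eps))$, by an explicit formula. No decomposition of the map is needed.
\end{itemize}
\end{abstract}

\section{Introduction}
In this paper, we simplify the proofs of the basic results on \emph{outer bi-Lipschitz extensions}. A map $f$ between subsets of Euclidean spaces has \emph{distortion} at most $D$ if all the ratios $\|f(x)-f(y)\|/\|x-y\|$, $x\neq y$, lie in one interval $[\lambda,\lambda D]$ with $\lambda>0$. The Kirszbraun theorem~\cite{Kir34} extends $f$ to the whole space while keeping the upper bound on these ratios. A positive lower bound cannot always be kept. For example, a non-monotone map from a subset of $\R$ to $\R$ has no continuous injective extension $\R\to\R$.

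\paragraph{Outer extensions.} Mahabadi, Makarychev, Makarychev, and Razenshteyn~\cite{MMMR18} showed that additional coordinates in the target remove all such obstacles, at the cost of a constant factor in the distortion. They applied extensions of this kind to prioritized and terminal dimension reduction.

\begin{definition}[Outer extension~\cite{MMMR18}]
Let $X\subset X'\subset\R^n$ and $f\colon X\to\R^m$. We call $f'\colon X'\to\R^m\oplus\R^k=\R^{m+k}$ an outer extension of $f$ if $f'(x)=f(x)\oplus0$ for every $x\in X$.
\end{definition}

\subsection{Results}
\paragraph{Arbitrary bi-Lipschitz maps.} The main theorem of~\cite{MMMR18} (Theorem~1.2 there) provides an outer extension to $\R^n$ with $n$ additional coordinates and distortion at most $3D$. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
For every $X\subset\R^n$, every map $f\colon X\to\R^m$ with distortion at most $D$ has an outer extension $f'\colon\R^n\to\R^{m+n}$ with distortion at most $2D+1\le 3D$.
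\end{theorem}

After $f$ and $f^{-1}$ are extended by the Kirszbraun theorem, the proof uses the triangle inequality once and the Cauchy--Schwarz inequality once. It is remarked in~\cite{MMMR18} that the factor $3$ might be lowered. One more step lowers it to $2$ for all $D\ge1$.

\begin{theorem}\label{thm:two}
In Theorem~\ref{thm:main}, the bound $2D+1$ can be replaced with $\sqrt{4D^2-1}$.
\end{theorem}

\paragraph{Near-isometric maps.} We then reprove the other two extension theorems of~\cite{MMMR18}. In both, $0<\eps\le1/2$ and the hidden constants are absolute.

\begin{theorem}[{\cite[Theorem 1.5]{MMMR18}}]\label{thm:point}
If $X\subset\R^n$, $u\in\R^n$, and $f\colon X\to\R^m$ has distortion at most $1+\eps$, then $f$ has an outer extension $f'\colon X\cup\{u\}\to\R^{m+1}$ with distortion $1+O(\sqrt\eps)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{MMMR18}}]\label{thm:line}
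If $X\subset\R$ and $f\colon X\to\R$ has distortion at most $1+\eps$, then $f$ has an outer extension $f'\colon\R\to\R^2$ with distortion $1+O(1/\log^2(1/\eps))$.
\end{theorem}

\paragraph{Prior Work and Comparison of the Proofs.}
The idea of extending $f$ and $f^{-1}$ separately, to maps $F$ and $G$, and combining them in a product space goes back to Klee~\cite{Kle55}. Bi-Lipschitz versions appear in work of Alestalo and V\"ais\"al\"a~\cite[Theorem~5.5]{AV97}, whose bound is quadratic in $D$ (as reported in~\cite{MMMR18}), and of Birbrair, Fernandes, and Jelonek~\cite{BFJ20}. The only earlier proof of the bound $3D$ that we know is the original one. For later work on outer extensions, see~\cite{NN19,BMMM21,CIR24}.

The proof in~\cite{MMMR18} uses the map $F(x)\oplus c\,(x-G(F(x)))$, and so does our proof of Theorem~\ref{thm:main}. We claim no novelty for this formula. What is new is the choice of $c$ and the analysis. The original analysis, which is already fairly short, bounds the expansion first. It then bounds the contraction by introducing an auxiliary ratio, splitting into two cases according to its size, and minimizing a quadratic polynomial. We read both bounds off the single display~\eqref{eq:chain}. The extra step in Theorem~\ref{thm:two} is the resolvent construction from fixed point theory (see~\cite{Bro67}).

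For near-isometric maps, the savings are larger. The proof of Theorem~\ref{thm:point} keeps the normalization and the last step of~\cite{MMMR18}, but dispenses with the minimax argument between them. The original proof of Theorem~\ref{thm:line} occupies most of a long appendix. It excludes certain permutation patterns, decomposes $f$ into a laminar family of flips, and attaches spirals to each flip. We keep two of its ideas: logarithmic spirals, and the fact that an interval reversed relative to a larger one must be much shorter. We replace the rest with a McShane-type formula~\cite{McS34} on the space of intervals. The distance that we use on this space is of a kind familiar from hyperbolic geometry (see Ibragimov~\cite{Ibr11}).

\paragraph{Roadmap.} Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:two}, \ref{thm:point}, and~\ref{thm:line} are proved in Sections~\ref{sec:two}, \ref{sec:point}, and~\ref{sec:line}, respectively.

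\subsection{Preliminaries}
All norms are Euclidean (or Hilbertian), and $\|v\oplus w\|^2=\|v\|^2+\|w\|^2$. We assume that $X\ne\emptyset$. Distortion is invariant under scaling, so we always normalize a map $f$ with distortion at most $D$ to satisfy
\begin{equation}\label{eq:norm}
\|x-y\|\le\|f(x)-f(y)\|\le D\|x-y\|\qquad\text{for all }x,y\in X.
\end{equation}
Such a map extends by continuity to the closure of $X$, and \eqref{eq:norm} persists. Thus we may take $X$ to be closed when convenient.

\begin{theorem}[Kirszbraun~\cite{Kir34}, Valentine~\cite{Val45}]
Let $H_1$ and $H_2$ be real Hilbert spaces. Every $L$-Lipschitz map from a subset of $H_1$ to $H_2$ is the restriction of an $L$-Lipschitz map from $H_1$ to $H_2$.
\end{theorem}

\section{Outer extension of bi-Lipschitz maps}
\subsection{Distortion \texorpdfstring{$2D+1$}{2D+1}}\label{sec:main}
In this section, we prove Theorem~\ref{thm:main}.

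\medskip\noindent\textit{Idea of the proof.}
Think of an extension $F$ of $f$ as an encoder, and of an extension $G$ of $f^{-1}$ as a decoder. We record the code $F(x)$ together with the decoding error $h(x)$, which is zero on $X$. The record determines $x=G(F(x))+h(x)$ in a Lipschitz way, so distances cannot collapse. Its two parts have Lipschitz constants at most $D$ and $D+1$. If we weight their squares by the reciprocals of these numbers, the distortion is at most their sum.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:norm} and the Kirszbraun theorem, $f$ extends to a $D$-Lipschitz map $F\colon\R^n\to\R^m$, and $f^{-1}$ extends to a $1$-Lipschitz map $G\colon\R^m\to\R^n$. Put
\[
h(x)=x-G(F(x)),\qquad f'(x)=F(x)\oplus\sqrt{\tfrac{D}{D+1}}\;h(x).
\]
Since $h=0$ on $X$, the map $f'$ is an outer extension of $f$.

Given $x,y\in\R^n$, let $r=\|x-y\|$, $a=\|F(x)-F(y)\|$, and $b=\|h(x)-h(y)\|$. The triangle inequality gives $|r-b|\le\|G(F(x))-G(F(y))\|\le a\le Dr$. Hence $r\le a+b$ and $b\le(D+1)r$, and by Cauchy--Schwarz,
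\begin{equation}\label{eq:chain}
r^2\;\le\;(a+b)^2\;\le\;(2D+1)\left[\frac{a^2}{D}+\frac{b^2}{D+1}\right]\;\le\;(2D+1)^2r^2 .
\end{equation}
The bracket equals $\|f'(x)-f'(y)\|^2/D$, so $f'$ has distortion at most $2D+1$.
\end{proof}

\subsection{Distortion below \texorpdfstring{$2D$}{2D}}\label{sec:two}
To improve the constant, we move each point slightly before encoding it.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $F$ and $G$ as above, and let $k=1/(2D^2)$. For each $x\in\R^n$, the map $t\mapsto(1-k)x+k\,G(F(t))$ is $\frac12$-Lipschitz, so it has a unique fixed point $t(x)$. Put
\[
\tilde F(x)=F(t(x)),\qquad \tilde h(x)=x-G(\tilde F(x)),\qquad f'(x)=\tilde F(x)\oplus\sqrt{1-k}\;\tilde h(x).
\]
For $x\in X$ we have $t(x)=x$, so $f'$ is an outer extension of $f$.

Define $r,a,b$ as before, using $\tilde F$ and $\tilde h$, and let $w=G(\tilde F(x))-G(\tilde F(y))$. Then $\|w\|\le a$ and $\|x-y-w\|=b$, so $r\le a+b$. Since $t(x)-t(y)=(1-k)(x-y)+kw$,
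\[
a^2\le D^2\|t(x)-t(y)\|^2=D^2\bigl((1-k)r^2+k\|w\|^2-k(1-k)b^2\bigr).
\]
Using $kD^2=\frac12$ and $\|w\|\le a$, we get $a^2+(1-k)b^2\le2D^2(1-k)r^2$. Therefore
\[
r^2\le(a+b)^2\le\frac{2-k}{1-k}\,\bigl[a^2+(1-k)b^2\bigr]\le2D^2(2-k)r^2=(4D^2-1)r^2 .
\]
The bracket equals $\|f'(x)-f'(y)\|^2$, which proves the theorem.
\end{proof}

\section{Extending a near-isometric map to one point}\label{sec:point}
In this section, we prove Theorem~\ref{thm:point}. The Kirszbraun theorem gives only upper bounds on distances. We turn them into two-sided bounds on inner products by applying it to $X$ and $-X$ together.

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We may assume that $\eps$ is less than a small absolute constant. Otherwise, apply Theorem~\ref{thm:main} and replace the last $n$ coordinates of the image of $u$ with their norm. We may also assume that $X$ is closed and $u\notin X$. After translating and scaling both spaces, $0$ is a point of $X$ nearest to $u$, $f(0)=0$, and $\|u\|=1$. Thus, for $v\in X$,
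\begin{equation}\label{eq:far}
1\le\|u-v\|\qquad\text{and}\qquad\|v\|\le2\|u-v\|.
\end{equation}

The map $f$ multiplies squared distances by factors in $[1,1+3\eps]$. Hence, for $v,w\in X$ and $\sigma,\tau\in\{\pm1\}$,
\begin{equation}\label{eq:signs}
\|\sigma f(v)-\tau f(w)\|^2\le\|\sigma v-\tau w\|^2+6\eps\bigl(\|v\|^2+\|w\|^2\bigr).
\end{equation}
For $\sigma=\tau$, this follows from $\|v-w\|^2\le2\|v\|^2+2\|w\|^2$. For $\sigma\ne\tau$, it follows from the identity $\|f(v)+f(w)\|^2=2\|f(v)\|^2+2\|f(w)\|^2-\|f(v)-f(w)\|^2$.

Let $H$ be a Hilbert space with an orthonormal basis $(e_{\sigma,v})$ indexed by $\{\pm1\}\times X$. By~\eqref{eq:signs}, the map
\[
\sigma v\oplus\sqrt{6\eps}\,\|v\|\,e_{\sigma,v}\;\longmapsto\;\sigma f(v)
\]
is well defined and $1$-Lipschitz. Extend it to a $1$-Lipschitz map $\Phi\colon\R^n\oplus H\to\R^m$, and let $u'=\Phi(\sqrt\eps\,u\oplus0)/\sqrt\eps$. Since $\Phi(0)=0$, we have $\|u'\|\le1$. Also, for all $v\in X$ and both signs $\sigma$,
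\[
\|\sqrt\eps\,u'-\sigma f(v)\|^2\le\|\sqrt\eps\,u-\sigma v\|^2+6\eps\|v\|^2 .
\]
Expanding the squares and using $\|f(v)\|\ge\|v\|$, we obtain
\[
2\,\bigl|\langle u,v\rangle-\langle u',f(v)\rangle\bigr|\le\sqrt\eps\,(1+6\|v\|^2).
\]
Let $f'(u)$ be the unit vector $u'\oplus\sqrt{1-\|u'\|^2}$. For every $v\in X$, we get from~\eqref{eq:far} that
\[
\bigl|\,\|f'(u)-f'(v)\|^2-\|u-v\|^2\bigr|\le3\eps\|v\|^2+\sqrt\eps\,(1+6\|v\|^2)\le37\sqrt\eps\,\|u-v\|^2 .
\]
So $f'$ has distortion $1+O(\sqrt\eps)$.
\end{proof}

\section{Extending a near-isometric map to the whole line}\label{sec:line}
In this section, we prove Theorem~\ref{thm:line}. By Theorem~\ref{thm:main}, we may again assume that $\eps$ is small. We take $X$ to be closed, identify $\R^2$ with $\mathbb C$, and set $\kappa=\pi/\ln(1/\eps)$.

\medskip\noindent\textit{Idea of the proof.}
We assign to every interval an angle that changes slowly with the scale. The angle is $0$ if $f$ preserves the order of the endpoints, and $\pi$ if $f$ reverses it. The extension leaves each point of $f(X)$ in the direction given by these angles. A chord is then a sum of three vectors, and those of significant length are nearly parallel. An angular error of order $\kappa$ costs only $O(\kappa^2)$ in length.

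\subsection{The angle of an interval}
By an \emph{interval} we mean a compact interval $I$ of length $|I|>0$. Let $I\vee J$ be the smallest interval containing $I$ and $J$. We call $I=[p,q]$ an \emph{$X$-interval} if $p,q\in X$. Its \emph{slope} is $s(I)=(f(q)-f(p))/(q-p)$. By~\eqref{eq:norm}, $1\le|s(I)|\le1+\eps$.

\begin{lemma}\label{lem:angle}
There is a function $\theta$ from the set of all intervals to $[0,\pi]$ such that
\begin{enumerate}
\item $s(J)=|s(J)|\,e^{i\theta(J)}$ for every $X$-interval $J$;
\item $|\theta(H)-\theta(J)|\le\kappa\ln(|H|/|J|)$ for all intervals $J\subset H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let
\[
\rho(I,J)=\ln\frac{|I\vee J|}{|I|}+\ln\frac{|I\vee J|}{|J|}\ge0,\qquad
\theta(J)=\min\Bigl\{\pi,\ \kappa\inf_I\rho(I,J)\Bigr\},
\]
where $I$ ranges over the $X$-intervals of positive slope, and $\inf\emptyset=\infty$.

For item 1, if $s(J)>0$, then taking $I=J$ gives $\theta(J)=0$. Suppose that $s(J)<0<s(I)$. The hull $H=I\vee J$ is an $X$-interval, and some $K\in\{I,J\}$ has $s(K)s(H)<0$. Adding the increments of $f$ over $K$ and over the remaining (at most two) pieces of $H$, we get $|H|\le(1+\eps)(|H|-|K|)-|K|$. Hence $|K|\le\eps|H|$ and $\rho(I,J)\ge\ln(1/\eps)$. This holds for every $I$ of positive slope, so $\theta(J)=\pi$.

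For item 2, note that $0\le|I\vee H|-|I\vee J|\le|H|-|J|$ and $|I\vee J|\ge|J|$. Thus $1\le|I\vee H|/|I\vee J|\le|H|/|J|$, and
\[
|\rho(I,H)-\rho(I,J)|=\left|\,2\ln\frac{|I\vee H|}{|I\vee J|}-\ln\frac{|H|}{|J|}\,\right|\le\ln\frac{|H|}{|J|}.
\]
Taking the infimum over $I$, multiplying by $\kappa$, and truncating at $\pi$ gives item 2.
\end{proof}

\subsection{The extension}
\begin{proof}[Proof of Theorem~\ref{thm:line}]
Call the components of $\R\setminus X$ \emph{gaps}. Let $x$ lie in a gap, and let $p$ be a point of $X$ nearest to $x$. Let $B_x$ be the interval with center $x$ and radius $|x-p|$. Let $\mu\in[1,1+\eps]$ be the absolute slope of the closure of the gap, or $1$ if the gap is unbounded. Define
\begin{equation}\label{eq:spiral}
f'(x)=f(p)+\mu\,(x-p)\,e^{i\theta(B_x)},
\end{equation}
and let $f'=f$ on $X$. The point $p$ is unique unless $x$ is the midpoint of a gap $(p_1,p_2)$. In that case $B_x=[p_1,p_2]$, and by Lemma~\ref{lem:angle} both choices give $(f(p_1)+f(p_2))/2$.

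\medskip\noindent\textbf{Upper bound.}
On the part of a gap nearest to a given endpoint $p$, the intervals $B_x$ are nested and have length $2|x-p|$. By Lemma~\ref{lem:angle}, the function $x\mapsto\theta(B_x)$ is locally Lipschitz there, and its derivative is almost everywhere at most $\kappa/|x-p|$ in absolute value. So the curve~\eqref{eq:spiral} has speed at most $L=(1+\eps)\sqrt{1+\kappa^2}$. It tends to $f(p)$ as $x\to p$. Hence $f'$ is $L$-Lipschitz on the closure of each gap, as well as on $X$. If $[x,y]$ meets $X$, we cut it at the first and last points of $X\cap[x,y]$ and use the triangle inequality. This shows that $f'$ is $L$-Lipschitz on $\R$.

\medskip\noindent\textbf{Lower bound.}
Let $r=y-x>0$, and let $p$ and $q$ be points of $X$ nearest to $x$ and $y$, respectively. Write
\begin{equation}\label{eq:three}
f'(y)-f'(x)=\bigl(f(p)-f'(x)\bigr)+\bigl(f(q)-f(p)\bigr)+\bigl(f'(y)-f(q)\bigr).
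\end{equation}

Suppose first that $x$ and $y$ lie in the same gap. The three terms have lengths $\mu|p-x|$, $\mu|q-p|$, and $\mu|y-q|$, with the same $\mu$. Either $p=q\notin[x,y]$ or $p<x<y<q$. In both situations, the largest length exceeds the sum of the other two by $\mu r$. So $|f'(y)-f'(x)|\ge r$.

Otherwise $[x,y]$ meets $X$, and so $|x-p|\le r$ and $|y-q|\le r$. Let $H=[x-r,y+r]$ and $(w_1,w_2,w_3)=(p-x,\,q-p,\,y-q)$. Then $|H|=3r$ and $\sum_jw_j=r$. Discard the indices with $w_j=0$. By~\eqref{eq:spiral} and Lemma~\ref{lem:angle}, the $j$th term of~\eqref{eq:three} equals $\mu_jw_je^{i\theta(J_j)}$ with $\mu_j\in[1,1+\eps]$, where $J_1=B_x$, $J_2$ is the interval with endpoints $p$ and $q$, and $J_3=B_y$.

Each $J_j$ lies in $H$ and has length at least $|w_j|$. So the angles $\varphi_j=\theta(J_j)-\theta(H)$ satisfy
\[
|w_j|\,\varphi_j^2\le\kappa^2|w_j|\ln^2\frac{3r}{|w_j|}\le3r\kappa^2,
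\]
because $t\ln^2(1/t)\le1$ for $0<t\le1$. Now project~\eqref{eq:three} onto the direction $e^{i\theta(H)}$. Since $|\mu_j\cos\varphi_j-1|\le\eps+\varphi_j^2/2$, we get
\[
|f'(y)-f'(x)|\ge\sum_j\mu_jw_j\cos\varphi_j\ge r-\sum_j|w_j|\Bigl(\eps+\frac{\varphi_j^2}{2}\Bigr)\ge(1-9\eps-5\kappa^2)\,r .
\]
Thus the distortion of $f'$ is at most $L/(1-9\eps-5\kappa^2)=1+O(1/\log^2(1/\eps))$.
\end{proof}

{\small
\begin{thebibliography}{MMMR18}

\bibitem[AV97]{AV97}
P.~Alestalo and J.~V\"ais\"al\"a.
Uniform domains of higher order III.
\emph{Ann. Acad. Sci. Fenn. Math.}, 22:445--464, 1997.

\bibitem[BFJ20]{BFJ20}
L.~Birbrair, A.~Fernandes, and Z.~Jelonek.
On the extension of bi-Lipschitz mappings.
arXiv:2001.00753, 2020.

\bibitem[BMMM21]{BMMM21}
A.~Backurs, S.~Mahabadi, K.~Makarychev, and Y.~Makarychev.
Two-sided Kirszbraun theorem.
In \emph{Proceedings of SoCG}, LIPIcs 189, pages 13:1--13:14, 2021.

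\bibitem[Bro67]{Bro67}
F.~E. Browder.
Convergence of approximants to fixed points of nonexpansive nonlinear mappings in Banach spaces.
\emph{Arch. Rational Mech. Anal.}, 24:82--90, 1967.

\bibitem[CIR24]{CIR24}
R.~Chiclana, M.~A. Iwen, and M.~P. Roach.
On outer bi-Lipschitz extensions of linear Johnson--Lindenstrauss embeddings of subsets of $\R^N$.
arXiv:2403.03969, 2024.

\bibitem[Ibr11]{Ibr11}
Z.~Ibragimov.
Hyperbolizing hyperspaces.
\emph{Michigan Math. J.}, 60:215--239, 2011.

\bibitem[Kir34]{Kir34}
M.~D. Kirszbraun.
\"Uber die zusammenziehende und Lipschitzsche Transformationen.
\emph{Fund. Math.}, 22:77--108, 1934.

\bibitem[Kle55]{Kle55}
V.~L. Klee.
Some topological properties of convex sets.
\emph{Trans. Amer. Math. Soc.}, 78:30--45, 1955.

\bibitem[McS34]{McS34}
E.~J. McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem[MMMR18]{MMMR18}
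S.~Mahabadi, K.~Makarychev, Y.~Makarychev, and I.~Razenshteyn.
Nonlinear dimension reduction via outer bi-Lipschitz extensions.
In \emph{Proceedings of STOC}, 2018. Theorem numbers refer to the full version, arXiv:1811.03591.

\bibitem[NN19]{NN19}
S.~Narayanan and J.~Nelson.
Optimal terminal dimensionality reduction in Euclidean space.
In \emph{Proceedings of STOC}, 2019. arXiv:1810.09250.

\bibitem[Val45]{Val45}
F.~A. Valentine.
A Lipschitz condition preserving extension for a vector function.
\emph{Amer. J. Math.}, 67:83--93, 1945.

\end{thebibliography}
}
\end{document}
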